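\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\qRel}{\mathbf{qRel}}
\newcommand{\FdOS}{\mathbf{FdOS}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Matr}{\mathrm{Matr}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\syq}{\mathrm{syq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Power objects in dagger compact quantaloids\\ and axioms for quantum relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
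\maketitle

\begin{abstract}
We study when a dagger compact quantaloid has power objects, and when its internal maps form a monoidal closed category. Jen\v{c}a and Lindenhovius derived monoidal closure from power objects and four further assumptions. We show that one of the four, the existence of pullbacks, suffices, and that in their orthomodular setting the two properties are equivalent. Under additional conditions on scalars and states, we prove that an orthomodular quantaloid is either $\Rel$ or a category of quantum sets and relations over a partially ordered involutive field, and we determine the fields for which power objects exist. This leads to an axiomatization of the category $\qRel$ of quantum sets and binary relations, in which power objects are what separates the complex numbers from the real numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{quantum set} is a family of nonzero finite-dimensional Hilbert spaces, and a relation between two quantum sets is a matrix of spaces of operators. These notions, due to Kornell \cite{Kor20} and based on Weaver's quantum relations \cite{Wea}, give a category $\qRel$ that behaves much like the category $\Rel$ of sets and relations. Its internal maps form a monoidal closed category \cite[Theorem 9.1]{Kor20}, and it has power objects \cite{KLM}. It is not an allegory, however, so the theory of \cite{FS} does not explain these facts.

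Jen\v{c}a and Lindenhovius \cite{JL} proposed \emph{dagger compact quantaloids} as the setting in which to explain them. Their paper culminates in two implications. First, if a dagger compact quantaloid $\R$ satisfies a list of conditions that make its homsets orthomodular, and its category $\Maps(\R)$ of maps is monoidal closed, then $\R$ has power objects. Second, if $\R$ has power objects, and $\Maps(\R)$ is semicartesian, has an object of truth values, has pullbacks and has a classical subobject classifier, then $\Maps(\R)$ is monoidal closed. Each implication assumes the conclusion of the other, so neither decides whether a given quantaloid has these properties. The authors also name an axiomatization of $\qRel$ as a goal of their programme. We strengthen the two implications to an equivalence, decide when its two sides hold for a class of quantaloids containing $\qRel$, and obtain such an axiomatization.

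The closest earlier results are Kornell's axioms for $\Rel$ \cite{Kor25} and the axioms for Hilbert spaces of Heunen and Kornell \cite{HK}. Both require the monoidal unit to be a separator, which fails in $\qRel$. The proof in \cite{HK} finds its field among the scalars, whereas $\qRel$ has only two scalars, so we have to find the field in the geometry of the states. Orthogonality geometry is also used by Paseka and Vetterlein \cite{PV} to characterize categories of Hilbert spaces, and Tull \cite{Tull} reconstructs completely positive maps from compactness, dagger kernels and purification. Like Di Meglio and Heunen \cite{DH}, we recognize the real numbers by means of DeMarr's theorem \cite{DeM}. We know of no earlier axiomatization of $\qRel$.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:power}, we remove three of the four additional assumptions from the second implication (Theorem \ref{thm:closed}), construct power objects without assuming closure (Theorem \ref{thm:exist}), and prove that in the orthomodular setting power objects and closure are equivalent (Theorem \ref{thm:equiv}). In Section \ref{sec:piron}, we add the covering law and a weak separation property, and classify the resulting quantaloids (Theorem \ref{thm:class}). In Section \ref{sec:axioms}, we determine which of them have power objects (Theorem \ref{thm:spectral}) and characterize $\qRel$ (Theorem \ref{thm:axioms}).

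\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{JL}. We write composition by juxtaposition, suppress associators and unitors where possible, and assume global choice.

\subsection{Dagger compact quantaloids}

A \emph{dagger quantaloid} is a dagger category whose homsets are complete lattices, such that the dagger preserves joins and composition preserves joins in each argument. The extreme elements of a homset are $0$ and $\top$. A \emph{dagger compact quantaloid} is in addition dagger compact, and $\otimes$ preserves joins in each argument. It is \emph{binary} if it has exactly two scalars $0\neq\id_I$. Its trace $\Tr$ is monotone and cyclic, and taking names is an order isomorphism $\R(X,Y)\to\R(I,X^*\otimes Y)$, $r\mapsto\name r$.

A morphism $f:X\to Y$ is a \emph{map} if $\id_X\leq f^\dag f$ and $ff^\dag\leq\id_Y$. Then $ff^\dag f=f$, and parallel maps $f\leq g$ are equal. We say that $\R$ has \emph{power objects} if the inclusion $\Maps(\R)\to\R$ has a right adjoint $P$. This means that there are morphisms ${\ni}:P(X)\to X$ such that each $r:A\to X$ equals ${\ni}\Lambda(r)$ for a unique map $\Lambda(r)$.

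An endomorphism $p$ is a \emph{PER} if $p^\dag=p$ and $pp\leq p$, an \emph{equivalence relation} if moreover $\id\leq p$, and a \emph{coreflexive projection} if $p^\dag=p=pp\leq\id$. It \emph{splits} if $p=mm^\dag$ for some $m$ with $m^\dag m=\id$.

We write $\Matr(\mathbf Q)$ for the dagger biproduct completion of $\mathbf Q$. Its objects are families of objects of $\mathbf Q$, and its morphisms are matrices $(r_\alpha^\beta)$. Morphisms $k_\alpha:X_\alpha\to X$ form a dagger biproduct if and only if $k_\beta^\dag k_\alpha=\delta_{\alpha,\beta}$ and $\bigvee_\alpha k_\alpha k_\alpha^\dag=\id_X$. For these facts, and for the monoidal structure of $\Matr(\mathbf Q)$, see \cite[Sections 2 and 3]{JL}.

\subsection{Dagger kernels and orthomodularity}

A \emph{dagger kernel} is a kernel $k$ with $k^\dag k=\id$. If all morphisms have dagger kernels, then these are closed under composition \cite{HJ}. A morphism $m$ is \emph{$\bot$-monic} if $mf=0$ implies $f=0$.

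\begin{definition}
An \emph{orthomodular quantaloid} is a dagger compact quantaloid with small dagger biproducts and dagger kernels, in which each object $X$ has exactly one $\bot$-monic effect $X\to I$.
\end{definition}

We write $L(X)$ for the lattice $\R(I,X)$ of \emph{states} of $X$.

\begin{theorem}[{\cite[Sections 4 and 8]{JL}}]\label{thm:JL}
Let $\R$ be an orthomodular quantaloid.
\begin{itemize}
\item[(a)] The $\bot$-monic effect on each object is $\top$. Every homset is a complete orthomodular lattice, in which $r\perp s$ if and only if $\Tr(rs^\dag)=0$.
\item[(b)] The assignment $k\mapsto k\top$ is an ortho-isomorphism from the lattice of dagger kernels into $X$ onto $L(X)$.
\item[(c)] If every $\bot$-monic PER is an equivalence relation and $\Maps(\R)$ is monoidal closed, then $\R$ has power objects.
\end{itemize}
\end{theorem}

In \cite{JL}, part (c) is stated with the uniqueness of $\bot$-monic effects replaced by their existence and the condition $\id_I=\top$. In the presence of the condition on PERs, the two formulations are equivalent \cite[Sections 4 and 5]{JL}.

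\subsection{Projective geometry}

Let $\Sub(V)$ be the lattice of subspaces of a vector space $V$. Hermitian forms are linear in the second argument, and \emph{anisotropic} if $\ip vv\neq0$ for $v\neq 0$. An \emph{orthomodular space} is a vector space $U$ over an involutive division ring, with an anisotropic Hermitian form, such that $U=M\oplus M^\perp$ for each closed subspace $M=M^{\perp\perp}$. Its finite-dimensional subspaces are closed. A lattice has the \emph{covering law} if $a\vee x$ covers $a$ for each atom $x\not\leq a$. We use five classical results; the first four are surveyed in \cite{SVS}.

\begin{itemize}
\item[(G1)] In a complete atomic orthomodular lattice with the covering law, every element is a join of atoms. The lattice is the direct product of its irreducible components, and two distinct atoms lie in the same component if and only if their join contains a third atom.
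\item[(G2)] (Piron) If such a lattice is irreducible and has four pairwise orthogonal atoms, it is ortho-isomorphic to the lattice of closed subspaces of an orthomodular space.
\item[(G3)] (Birkhoff and von Neumann) If $3\leq\dim V<\infty$, every orthocomplementation of $\Sub(V)$ is induced by an anisotropic Hermitian form for some involution of the scalars.
\item[(G4)] If $3\leq\dim V<\infty$, every lattice isomorphism $\Sub(V)\to\Sub(W)$ is induced by a semilinear bijection.
\item[(G5)] (Sol\`er \cite{Sol}) An orthomodular space with an infinite orthonormal sequence is a real, complex or quaternionic Hilbert space.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $K$ be a field.
\begin{itemize}
\item[(a)] Let $A,B:V\to W$ be semilinear with respect to automorphisms of $K$, with $B$ injective and $\dim V\geq2$. If $Av\in KBv$ for all $v$, then $A\in KB$. In particular, the two automorphisms agree if $A\neq0$.
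\item[(b)] Let $A$ and $B=C(B_1\otimes\dots\otimes B_n)$ be linear maps, with $C$ injective. If $Au\in KBu$ for all elementary tensors $u$, then $A\in KB$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), write $Av=c(v)Bv$ for $v\neq0$. If $v$ and $v'$ are independent, additivity gives $c(v)=c(v+v')=c(v')$. Hence $c$ is constant. For (b), note that $A$ vanishes on the elementary tensors with a factor in some $\ker B_i$, and these span $\ker B$. Passing to quotients, we may assume that $B$ is injective. The ratio of $Au$ to $Bu$ does not change when we vary one factor of $u$, by (a), or trivially if that factor lies in a one-dimensional space. So the ratio is constant.
\end{proof}

A form on $V$ is a semilinear map from $V$ to its dual. So by (a), two anisotropic Hermitian forms over a field with the same orthogonality relation are proportional, and in dimension at least two they belong to the same involution.

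\section{Power objects and internal homs}\label{sec:power}

\subsection{From power objects to internal homs}

The object $[X,Y]$ should be the part of $P(X^*\otimes Y)$ on which the universal relation is a map. In \cite{JL}, this part is cut out by a subobject classifier. We describe it instead by a coreflexive projection.

\begin{theorem}\label{thm:closed}
Let $\R$ be a dagger compact quantaloid with power objects. If $\Maps(\R)$ has pullbacks, or if all coreflexive projections in $\R$ split, then $\Maps(\R)$ is symmetric monoidal closed.
\end{theorem}
\begin{proof}
Fix $X$ and $Y$. Let $W=P(X^*\otimes Y)$, and let $e:W\otimes X\to Y$ be the transpose of $\ni$. For each $Z$, the assignment $h\mapsto e(h\otimes\id_X)$ is a bijection from the maps $Z\to W$ to $\R(Z\otimes X,Y)$. Call a coreflexive projection $c$ on $W$ \emph{functional} if
\[ e(c\otimes\id_X)e^\dag\leq\id_Y\qquad\text{and}\qquad c\otimes\id_X\leq e^\dag e.\]

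Let $h:Z\to W$ be a map, so that $hh^\dag$ is a coreflexive projection. We claim that $f=e(h\otimes\id_X)$ is a map if and only if $hh^\dag$ is functional. The first inequality for $c=hh^\dag$ says exactly that $ff^\dag\leq\id_Y$. If $\id\leq f^\dag f$, then
\[ hh^\dag\otimes\id_X\leq(hh^\dag\otimes\id_X)e^\dag e(hh^\dag\otimes\id_X)\leq e^\dag e.\]
Conversely, if $hh^\dag\otimes\id_X\leq e^\dag e$, then $f^\dag f\geq h^\dag hh^\dag h\otimes\id_X\geq\id$. This proves the claim.

Let $d$ be the join of all functional projections. Then $d^\dag=d\leq\id_W$ and $d\geq dd\geq\bigvee_c cc=d$, and $d$ satisfies both inequalities. So $hh^\dag$ is functional if and only if $hh^\dag\leq d$. This is equivalent to $dh=h$: it gives $h=hh^\dag h\leq dh\leq h$, and conversely $hh^\dag=dhh^\dag\leq d$.

It therefore suffices to find a map $m:E\to W$ with $dm=m$, through which every map $h$ with $dh=h$ factors by a unique map. Then $E$ is the internal hom $[X,Y]$, with evaluation $e(m\otimes\id_X)$.

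Suppose that $d=mm^\dag$ with $m^\dag m=\id$. Then $m$ is a monic map and $dm=m$. If $dh=h$, then $g=m^\dag h$ satisfies $mg=h$, $g^\dag g=h^\dag h\geq\id$ and $gg^\dag\leq m^\dag m=\id$, as required.

Suppose instead that pullbacks exist. For maps $h,h':Z\to W$, we have $\Lambda(d)h=\Lambda(\id_W)h'$ if and only if $dh=h'$. Since $dh\leq h$, this forces $h'=h$. Hence the two legs of the pullback of $\Lambda(d)$ and $\Lambda(\id_W)$ coincide, and give $m$.
\end{proof}

The assumption of pullbacks cannot simply be deleted.

\begin{example}
Let $\R$ be the full subcategory of $\Rel\times\Rel$ on the pairs of nonempty finite sets whose cardinalities have the same odd part. It is closed under cartesian products and power sets, so it is a dagger compact quantaloid with power objects. Its unit $(1,1)$ is terminal among maps, and $(2,2)$ is an object of truth values. The number of maps from $(1,1)$ to any object is a power of two times an odd square. Since there are $27$ maps $(1,2)\to(3,3)$, the category $\Maps(\R)$ is not closed.
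\end{example}

\subsection{Existence of power objects}

A set $\mathcal G$ of objects \emph{generates} a dagger quantaloid if, for each object $A$, the identity $\id_A$ is the join of the morphisms $gg^\dag$, where $g:G\to A$ is a map and $G\in\mathcal G$. The next proof adapts the construction of power allegories in \cite[2.43]{FS}, and is related to the symmetrization of enriched categories in \cite{HS}. It does not need the modular law of allegories.

\begin{theorem}\label{thm:exist}
Let $\R$ be a dagger quantaloid with small dagger biproducts and a generating set $\mathcal G$. If all equivalence relations split, then $\R$ has power objects.
\end{theorem}
\begin{proof}
For $r:A\to X$ and $s:B\to X$, let $\syq(r,s)$ be the largest $t:B\to A$ with $rt\leq s$ and $st^\dag\leq r$. The definition gives
\[ \syq(r,s)^\dag=\syq(s,r),\qquad \syq(r,s)\,\syq(s,u)\leq\syq(r,u),\qquad g\leq\syq(s,sg)\]
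for every map $g$ into $B$. In particular, $\syq(r,r)$ is an equivalence relation.

Fix $X$. Let $W$ be the dagger biproduct with a summand $G$ for each $G\in\mathcal G$ and each $s:G\to X$, with injections $i_s$. Define $w:W\to X$ by $wi_s=s$. Write $\syq(w,w)=q^\dag q$ with $q:W\to P$ and $qq^\dag=\id_P$, and put ${\ni}=wq^\dag$. Then $q$ is a map and ${\ni}q=w$, so $q\leq\syq({\ni},w)$. It follows that $q^\dag\syq({\ni},{\ni})q\leq q^\dag q$, whence $\syq({\ni},{\ni})=\id_P$.

Given $s:A\to X$, let $f=\syq({\ni},s)$. Then $ff^\dag\leq\syq({\ni},{\ni})=\id_P$. For a map $g:G\to A$ with $G\in\mathcal G$, the map $j=qi_{sg}$ satisfies ${\ni}j=sg$. Hence
\[ jg^\dag\leq\syq({\ni},sg)\,\syq(sg,s)\leq f,\]
and $f^\dag f\geq gj^\dag jg^\dag\geq gg^\dag$. Taking the join over all $g$ shows that $f$ is a map. Moreover, ${\ni}f\leq s\leq sf^\dag f\leq{\ni}f$. Finally, any map $h$ with ${\ni}h=s$ satisfies $h\leq\syq({\ni},s)=f$, so $h=f$.
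\end{proof}

\subsection{The orthomodular case}

The condition on PERs in Theorem \ref{thm:JL}(c) turns out to hold automatically.

\begin{lemma}\label{lem:PER}
In an orthomodular quantaloid, every $\bot$-monic PER is an equivalence relation, and every coreflexive projection splits.
\end{lemma}
\begin{proof}
Let $p$ be a $\bot$-monic PER, and let $f=(p\vee\id)\wedge\neg p$. Then $pf\leq p(p\vee\id)\leq p$. Also $pf\perp p$, because
\[ \Tr(pfp^\dag)=\Tr(fp^\dag p)\leq\Tr(fp^\dag)=0.\]
So $pf=0$, and hence $f=0$. The orthomodular law gives $p\vee\id=p\vee f=p$.

Let $d$ be a coreflexive projection, and let $k=\ker(\ker(d)^\dag)$. Since $\ker(d)^\dag d=0$, we have $d=kk^\dag d=dkk^\dag$. Hence $d=kpk^\dag$, where $p=k^\dag dk\leq\id$ is a PER. If $pg=0$, then $dkg=0$, so $kg$ factors through $\ker(d)$, and $g=k^\dag kg=0$. By the first part, $p=\id$, so $d=kk^\dag$.
\end{proof}

\begin{theorem}\label{thm:equiv}
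An orthomodular quantaloid $\R$ has power objects if and only if $\Maps(\R)$ is symmetric monoidal closed. Both hold if $\R$ has a generating set and its equivalence relations split.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:PER} with Theorems \ref{thm:JL}(c), \ref{thm:closed} and \ref{thm:exist}.
\end{proof}

\section{Piron quantaloids}\label{sec:piron}

\begin{definition}
A \emph{Piron quantaloid} is a binary orthomodular quantaloid such that for each object $X$:
\begin{itemize}
\item[(P1)] $L(X)$ is atomic and has the covering law;
\item[(P2)] if $r:X\to X$ satisfies $ra=a$ for all $a\in L(X)$, then $r=\id_X$.
\end{itemize}
\end{definition}

Condition (P2) is the part of the separator axiom of \cite{Kor25} that remains true in $\qRel$.

\subsection{Quantum sets over an ordered involutive field}

\begin{definition}
An \emph{ordered involutive field} $(K,T)$ consists of a field $K$ with an involution $\lambda\mapsto\bar\lambda$, possibly trivial, with fixed field $K_0$, and a subgroup $T\subseteq K_0^\times$ that is closed under addition and contains $\lambda\bar\lambda$ for each $\lambda\neq0$. A \emph{$T$-space} is a nonzero finite-dimensional $K$-space with a Hermitian form such that $\ip vv\in T$ for $v\neq0$.
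\end{definition}

Such a field has characteristic zero, and $K_0$ is partially ordered by letting $a\leq b$ if $b-a\in T\cup\{0\}$. Since $T$-spaces have orthogonal bases, they are closed under tensor products and duals. Let $\FdOS(K,T)$ be the category of $T$-spaces whose morphisms $V\to W$ are the subspaces of $\Hom(V,W)$. Composites, daggers and tensor products are spanned by the composites, adjoints and tensor products of operators. This is a binary dagger compact quantaloid, whose structural morphisms are spanned by those of linear algebra. We put
\[ \qRel(K,T)=\Matr(\FdOS(K,T)).\]
Thus $\qRel=\qRel(\mathbb C,\mathbb R_{>0})$. We write $\qRel_{\mathbb R}$ for $\qRel(\mathbb R,\mathbb R_{>0})$. A \emph{similitude} is an operator $A$ for which $A^\dag A$ is a nonzero scalar. A bijective similitude spans a unitary morphism.

\begin{proposition}\label{prop:models}
$\Rel$ and $\qRel(K,T)$ are Piron quantaloids.
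\end{proposition}
\begin{proof}
For $\Rel$ this is immediate. Let $r$ be a morphism of $\qRel(K,T)$ with domain $X=(V_\alpha)_\alpha$, and let $N_\alpha\subseteq V_\alpha$ be the common kernel of all operators in all the $r_\alpha^\beta$. The inclusions of the nonzero $N_\alpha$ span a diagonal matrix $k$ with $k^\dag k=\id$ and $rk=0$. If $rs=0$, then each operator in $s_\gamma^\alpha$ has its range in $N_\alpha$, so $s=kk^\dag s$. Thus $k$ is a dagger kernel of $r$. An effect is therefore $\bot$-monic exactly when all its entries are full dual spaces. We have $L(X)=\prod_\alpha\Sub(V_\alpha)$, which gives (P1). If $r$ fixes all states, its off-diagonal entries vanish, and its diagonal entries are $K1$ by Lemma \ref{lem:rigid}(b).
\end{proof}

\begin{theorem}\label{thm:class}
Every Piron quantaloid is equivalent, as a dagger symmetric monoidal quantaloid, to $\Rel$ or to $\qRel(K,T)$ for some ordered involutive field $(K,T)$. In particular, its homsets are modular lattices.
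\end{theorem}

The proof takes up the rest of this section, in which $\R$ is a Piron quantaloid. The letters $x,y$ denote atoms of lattices of states.

\subsection{Simple objects}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] For a dagger kernel $k:N\to X$, the assignment $a\mapsto ka$ is an isomorphism from $L(N)$ onto the interval below $k\top$, which preserves and reflects orthogonality.
\item[(b)] The atoms of $L(X)$ are the dagger kernels $I\to X$.
\item[(c)] Tensor products of dagger kernels are dagger kernels. For states, $\top\otimes\top=\top$, and $a\otimes b\perp a'\otimes b'$ if and only if $a\perp a'$ or $b\perp b'$.
\item[(d)] The assignments $r\mapsto\name r$ and $a\mapsto a_*:=\name{a^\dag}$ are ortho-isomorphisms $\R(X,Y)\to L(X^*\otimes Y)$ and $L(X)\to L(X^*)$. We have $\name{ba^\dag}=a_*\otimes b$, and $b\perp ra$ if and only if $r\perp ba^\dag$.
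\end{itemize}
\end{lemma}
\begin{proof}
(a) If $k=\ker(r)$ and $b\leq k\top$, then $rb=0$, so $b=kk^\dag b$. The rest follows from $k^\dag k=\id$.

(b) A dagger kernel $I\to X$ is an atom by (a), as $\R$ is binary. Conversely, write an atom as $kt$, with $k:N\to X$ a dagger kernel and $t=\top\in L(N)$. By (a), $L(N)=\{0,t\}$ and $t\neq0$. As $t^\dag$ is $\bot$-monic, $t^\dag t=\id_I$. So $tt^\dag$ fixes all states, and $tt^\dag=\id_N$ by (P2). Thus $t$ is unitary, and $kt$ is a dagger kernel.

(c) Tensoring with an object is a right adjoint, so it preserves kernels and $\bot$-monos. Hence $k\otimes l=(k\otimes\id)(\id\otimes l)$ is a dagger kernel if $k$ and $l$ are. Likewise $(\top\otimes\top)^\dag$ is $\bot$-monic, so it equals $\top$. The last claim follows from $(a\otimes b)^\dag(a'\otimes b')=(a^\dag a')(b^\dag b')$, since there are only two scalars.

(d) This follows from the identities $\name s^\dag\name r=\Tr(rs^\dag)$ and $b^\dag ra=\Tr(r(ba^\dag)^\dag)$ and the definition of names.
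\end{proof}

In particular, $a\mapsto a\otimes y$ identifies $L(X)$ with the interval below $\top\otimes y$, and similarly in the other variable. We call a nonzero object $X$ \emph{simple} if $L(X)$ is irreducible.

\begin{lemma}\label{lem:simple}
Tensor products and duals of simple objects are simple, as are the nonzero domains of dagger kernels into simple objects. Every object is a dagger biproduct of simple objects.
\end{lemma}
\begin{proof}
For duals and kernels, use Lemma \ref{lem:basic} and the criterion in (G1). Let $X$ and $Y$ be simple. By the same criterion, $x\otimes y$ and $x'\otimes y$ lie in one component of $L(X\otimes Y)$, and so do $x\otimes y$ and $x\otimes y'$. Hence all product atoms lie in one component. Their join is $\top$, so $X\otimes Y$ is simple.

For arbitrary $X$, let $k_\alpha:X_\alpha\to X$ be dagger kernels such that the $k_\alpha\top$ are the top elements of the components of $L(X)$. These are pairwise orthogonal, so $k_\beta^\dag k_\alpha=0$ for $\alpha\neq\beta$. Each atom lies below one $k_\alpha\top$ and is orthogonal to the others. So $\bigvee_\alpha k_\alpha k_\alpha^\dag$ fixes every atom, hence every state, and it equals $\id_X$ by (P2).
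\end{proof}

Let $\R_s$ be the full monoidal subcategory of simple objects. Taking dagger biproducts gives a fully faithful homomorphism $\Matr(\R_s)\to\R$, and by Lemma \ref{lem:simple} every object is unitarily isomorphic to one in its image. So $\R$ is equivalent to $\Matr(\R_s)$. If every simple object has only one atom, then each is unitarily isomorphic to $I$ by Lemma \ref{lem:basic}(b), and $\R$ is equivalent to $\Rel$.

We assume from now on that this is not the case. Some simple object then has two orthogonal atoms. Let $Q_0$ be the domain of the dagger kernel that corresponds to their join, and put $Q=Q_0\otimes Q_0$. The top state of $Q$ is a join of four pairwise orthogonal atoms.

Call a simple object $X$ \emph{finite} if $\top\in L(X)$ is a finite join of atoms. Finite simple objects are closed under tensor products and duals. For such an $X$, (G2) gives $L(X\otimes Q)\cong\Sub(U)$ with $U$ finite-dimensional. So the interval $L(X)$ is also the subspace lattice of a finite-dimensional space, whose dimension we call $\dim X$.

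\subsection{Coordinates}

The next lemma is a version of the classical fact that reguli exist only over commutative fields. For complex Hilbert spaces, the recovery of the tensor product from lattice conditions goes back to Aerts and Daubechies \cite{AD}.

\begin{lemma}\label{lem:segre}
Let $X$ and $Y$ be finite simple objects, and let $\theta:L(X\otimes Y)\to\Sub(U)$ be a lattice isomorphism, where $U$ is a right vector space over a division ring $D$. If $\dim X,\dim Y\geq2$, then $D$ is commutative. Whenever $D$ is commutative, there are lattice isomorphisms $\varphi:L(X)\to\Sub(V)$ and $\psi:L(Y)\to\Sub(W)$, and a linear identification $U=V\otimes W$, such that $\theta(a\otimes b)=\varphi(a)\otimes\psi(b)$.
\end{lemma}
\begin{proof}
If one factor has dimension one, the statement is trivial. Otherwise, choose pairwise orthogonal atoms $e_1,\dots,e_m$ of $L(X)$ with join $\top$, and an atom $u$ that is not below the join of any $m-1$ of them. Then $U$ is the direct sum of the spaces $U_i=\theta(e_i\otimes\top)$. Let $\pi_i$ be the corresponding projections. Put $W=\theta(u\otimes\top)$ and $\psi(b)=\theta(u\otimes b)$.

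For each atom $y$, the line $\psi(y)$ lies in $\theta(\top\otimes y)=\bigoplus_i\theta(e_i\otimes y)$, and in no smaller sum of these summands. So $\pi_i$ maps $\psi(y)$ onto $\theta(e_i\otimes y)$. As $y$ varies, these are all the lines of $W$ and of $U_i$, so $\pi_i$ restricts to a bijection $W\to U_i$. We use these bijections to identify $U$ with $W^m$. Then $\theta(\top\otimes y)=\psi(y)^m$.

Fix an atom $y_0$ and a vector $w_0$ spanning $\psi(y_0)$. For an atom $x$, the line $\theta(x\otimes y_0)$ is spanned by a vector $(w_0\lambda_j)_j$ with some $\lambda_i=1$. Let $y\neq y_0$, let $w$ span $\psi(y)$, and let $(w\mu_j)_j$ be any nonzero vector of $\theta(x\otimes y)$. The sum of the two vectors lies in $\theta(x\otimes\top)$, hence in $\theta(x\otimes y')\subseteq\psi(y')^m$ for some atom $y'$. So each coordinate $w_0\lambda_j+w\mu_j$ is a right multiple of $w_0+w\mu_i$. As $w_0$ and $w$ are independent,
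\begin{equation}\label{eq:segre}
\mu_j=\mu_i\lambda_j\qquad\text{for all }j.
\end{equation}
In particular, $\mu_i\neq0$. Applying \eqref{eq:segre} to $(w\mu_j\delta)_j$, for nonzero $\delta\in D$, gives $\mu_i\lambda_j\delta=\mu_i\delta\lambda_j$. So each $\lambda_j$ is central. Every tuple with $\lambda_1=1$ arises from some $x$, so $D$ is commutative.

Now write $U=D^m\otimes W$, and define $\varphi$ by $\theta(a\otimes y_0)=\varphi(a)\otimes\psi(y_0)$. By \eqref{eq:segre}, $\theta(x\otimes y)=\varphi(x)\otimes\psi(y)$ for all atoms. The general formula follows by taking joins.
\end{proof}

By (G2), we may fix an ortho-isomorphism $\chi:L(Q)\to\Sub(E)$, where $E$ is a four-dimensional space with an anisotropic Hermitian form over an involutive division ring $K$. Since $Q=Q_0\otimes Q_0$, Lemma \ref{lem:segre} shows that $K$ is a field.

\begin{lemma}\label{lem:charts}
For all finite simple objects $X$, one can choose $K$-spaces $V_X$ with anisotropic Hermitian forms and ortho-isomorphisms $\varphi_X:L(X)\to\Sub(V_X)$, together with bijective similitudes $\mu_{X,Y}:V_X\otimes V_Y\to V_{X\otimes Y}$, such that
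\[ \varphi_{X\otimes Y}(a\otimes b)=\mu_{X,Y}\big(\varphi_X(a)\otimes\varphi_Y(b)\big).\]
\end{lemma}
\begin{proof}
Call a lattice isomorphism $\varphi:L(X)\to\Sub(V)$, with $V$ a $K$-space, a \emph{chart} if there is a lattice isomorphism $\tilde\varphi:L(X\otimes Q)\to\Sub(V\otimes E)$ with $\tilde\varphi(a\otimes c)=\varphi(a)\otimes\chi(c)$.

\emph{Charts exist.} This is clear if $\dim X=1$. Otherwise, (G2) and Lemma \ref{lem:segre} give a field $D$ and an isomorphism $L(X\otimes Q)\cong\Sub(V\otimes_DW)$, with factors $\varphi$ and $\psi$. By (G4), $\chi\psi^{-1}$ is induced by a semilinear bijection $W\to E$. Identifying $D$ with $K$ and $W$ with $E$ along it makes $\varphi$ a chart.

\emph{Any two charts differ by a linear bijection.} Let $\varphi$ and $\varphi'$ be charts. By (G4), $\tilde\varphi'\tilde\varphi^{-1}$ is induced by a semilinear bijection $g:V\otimes E\to V'\otimes E$. If $v$ and $v'$ span $\varphi(x)$ and $\varphi'(x)$, then $g(v\otimes e)=v'\otimes g_0e$ for a semilinear map $g_0$ that preserves each line of $E$. By Lemma \ref{lem:rigid}(a), $g$ is linear. For a fixed $e_0\neq0$, it restricts to a linear bijection $V\otimes e_0\to V'\otimes e_0$ that induces $\varphi'\varphi^{-1}$.

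Choose a chart $\varphi_X$ for each $X$. By (G3), the orthocomplementation of $L(X\otimes Q)$ comes from a Hermitian form on $V_X\otimes E$. On a subspace $v\otimes E$, it has the same orthogonality relation as the form of $E$, so it belongs to the given involution of $K$. Its restriction to $V_X\otimes e_0$ is a form on $V_X$ for which $\varphi_X$ is an ortho-isomorphism.

Next, apply Lemma \ref{lem:segre} to $\varphi_{X\otimes Y}$, so that $V_{X\otimes Y}=V\otimes W$, with factors $\varphi$ and $\psi$. For an atom $y$, the dagger kernel $\id_X\otimes y\otimes\id_Q$ identifies $L(X\otimes Q)$ with an interval that $\tilde\varphi_{X\otimes Y}$ maps onto $\Sub(V\otimes\psi(y)\otimes E)$. This shows that $\varphi$ is a chart, and likewise $\psi$ is a chart. The uniqueness of charts now gives linear bijections $\mu_{X,Y}$ satisfying the displayed formula.

Finally, let $H$ be the pullback along $\mu_{X,Y}$ of the form of $V_{X\otimes Y}$. By Lemma \ref{lem:basic}(c), the functional $H(v\otimes w,-)$ vanishes on $v^\perp\otimes V_Y+V_X\otimes w^\perp$, which is the kernel of $\ip{v\otimes w}{-}$. Regard both forms as linear maps from the conjugate space to the dual space. By Lemma \ref{lem:rigid}(b), they are proportional.
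\end{proof}

\subsection{Relations as operator spaces}

We give $\Hom(V_X,V_Y)$ the form $\mathrm{tr}(A^\dag B)$, and write $|w\rangle\langle v|$ for the operator $z\mapsto\ip vzw$.

\begin{lemma}\label{lem:F}
For finite simple $X$ and $Y$, there is an ortho-isomorphism
\[ F:\R(X,Y)\to\Sub(\Hom(V_X,V_Y))\]
such that $\varphi_Y(ra)$ is the span of $F(r)\varphi_X(a)$ for all $r$ and $a$. If $v$ and $w$ span $\varphi_X(x)$ and $\varphi_Y(y)$, then $|w\rangle\langle v|$ spans $F(yx^\dag)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:basic}(d) and \ref{lem:charts}, $\R(X,Y)$ is ortho-isomorphic to $\Sub(V_{X^*}\otimes V_Y)$, with $yx^\dag$ corresponding to $\varphi_{X^*}(x_*)\otimes\varphi_Y(y)$. We must identify $V_{X^*}$ with the dual of $V_X$.

Choose a nonzero vector $\omega\in V_{X^*}\otimes V_X$ in the subspace corresponding to $\id_X$. Define a nonzero conjugate-linear map $J:V_{X^*}\to V_X$ by $\ip{J\xi}{w}=\ip{\omega}{\xi\otimes w}$. If $x\perp y$, then $\id_X\perp yx^\dag$. Hence $J$ maps $\varphi_{X^*}(x_*)$ into $\varphi_X(x)^{\perp\perp}=\varphi_X(x)$.

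Suppose that $J\xi\neq0$ and $J\xi'=0$ with $\xi'\neq0$. Then $\xi$ and $\xi+\xi'$ span different lines, so $J\xi$ lies in two different lines of $V_X$, which is impossible. Thus $J$ is injective. It maps each $\varphi_{X^*}(x_*)$ onto $\varphi_X(x)$, so it is bijective and preserves and reflects orthogonality. Therefore the forms $\ip{\xi}{\xi'}$ and $\ip{J\xi'}{J\xi}$ are proportional.

It follows that $\xi\otimes w\mapsto|w\rangle\langle J\xi|$ is a bijective similitude $V_{X^*}\otimes V_Y\to\Hom(V_X,V_Y)$. This defines $F$, with the stated value on $yx^\dag$. By Lemma \ref{lem:basic}(d),
\[ y\perp rx\iff r\perp yx^\dag\iff\ip w{Av}=0\text{ for all }A\in F(r).\]
So $\varphi_Y(rx)=F(r)v$. Taking joins gives the formula for all states.
\end{proof}

\begin{lemma}\label{lem:functor}
There is a set $T$ such that $(K,T)$ is an ordered involutive field, and such that $F$ is an equivalence of dagger symmetric monoidal quantaloids from the full subcategory of finite simple objects to $\FdOS(K,T)$.
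\end{lemma}
\begin{proof}
Suppose that an operator $B$ satisfies $\varphi_Y(rx)=B\varphi_X(x)$ for all atoms $x$. Then $F(r)=KB$, by Lemmas \ref{lem:F} and \ref{lem:rigid}(b). If $X$ is a tensor product, and $B$ has the form in Lemma \ref{lem:rigid}(b) after composition with the maps $\mu$, it suffices to check this on product atoms.

For atomic relations with $F(f)=KA$ and $F(g)=KB$, this observation gives
\[ F(\id)=K1,\quad F(gf)=KBA,\quad F(f^\dag)=KA^\dag,\quad F(f\otimes g)=K\mu(A\otimes B)\mu^{-1}.\]
For the third identity, we use that $x\perp f^\dag y$ if and only if $fx\perp y$. Since every relation is a join of atoms, $F$ is a dagger functor and the unitaries $K\mu_{X,Y}$ are natural. The space $V_I$ is one-dimensional, so $\Hom(K,V_I)$ is also a unitary. By naturality, the associator, unitors and symmetry of $\R$ act on product atoms as those of linear algebra act on elementary tensors. The observation therefore gives the coherence axioms for a strong symmetric monoidal functor.

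Let $T$ be the set of all ratios $\ip vv/\ip{v'}{v'}$, where $v$ and $v'$ are nonzero vectors in the same space $V_X$. It contains all $\lambda\bar\lambda$ with $\lambda\neq0$ and is closed under inverses. It is closed under products because each $\mu_{X,Y}$ is a similitude. We claim that for $t_1,\dots,t_n\in T$, some $V_X$ contains nonzero pairwise orthogonal vectors $u_0,\dots,u_n$ with $\ip{u_i}{u_i}=t_i\ip{u_0}{u_0}$ for $i\geq1$.

Write $t_i=\ip{v_i}{v_i}/\ip{v_i'}{v_i'}$. For nonzero orthogonal $p,q\in V_Q$, the vectors $p\otimes q$ and $q\otimes p$ are orthogonal and have the same length. So some tensor power of $V_Q$ contains nonzero pairwise orthogonal vectors $z_0,\dots,z_n$ of the same length. Put $u_0=v_1'\otimes\dots\otimes v_n'\otimes z_0$, and obtain $u_i$ from $u_0$ by replacing $v_i'$ with $v_i$ and $z_0$ with $z_i$. This proves the claim.

The vector $u_1+u_2$ shows that $t_1+t_2\in T$, so $(K,T)$ is an ordered involutive field. Dividing the form of each $V_X$ by one of its values $\ip vv$ makes $V_X$ a $T$-space, and affects none of the above.

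The functor $F$ is an order isomorphism on homsets, so it remains to show that every $T$-space $V$ is unitarily isomorphic to some $V_N$. Let $t_1,\dots,t_n$ be the values of the form on an orthogonal basis of $V$. Then $V$ is similar to the span $M\subseteq V_X$ of the vectors $u_1,\dots,u_n$ of the claim. Let $k:N\to X$ be a dagger kernel with $\varphi_X(k\top)=M$. Then $N$ is finite simple of dimension $n$. A nonzero $A\in F(k)$ has its range in $M$ and satisfies $0\neq A^\dag A\in F(k^\dag k)=K1$. So it is a similitude from $V_N$ onto $M$.
\end{proof}

\subsection{Finite dimensionality}

We have not yet used that infinite objects have duals. If $X$ were simple and infinite, its identity would behave like a Hilbert--Schmidt operator, and Sol\`er's theorem rules this out.

\begin{lemma}\label{lem:finite}
Every simple object is finite.
\end{lemma}
\begin{proof}
Suppose that $X$ is simple but not finite. Then $L(X)$ has an infinite sequence $e_1,e_2,\dots$ of pairwise orthogonal atoms. The lattice $\R(X,X)\cong L(X^*\otimes X)$ is irreducible and contains the pairwise orthogonal atoms $e_ie_j^\dag$. By (G2), we may identify it with the lattice of closed subspaces of an orthomodular space $U$. Let $\ell_i\subseteq U$ be the line $e_ie_i^\dag$. As $\Tr(e_1e_1^\dag)\neq0$, the subspace $\id_X$ contains a vector $\omega$ that is not orthogonal to $\ell_1$. Let $\omega_i$ be the orthogonal projection of $\omega$ onto $\ell_i$.

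Fix $n\geq2$, and let $k:N\to X$ be a dagger kernel with $k\top=e_1\vee\dots\vee e_n$. The assignment $r\mapsto krk^\dag$ preserves and reflects order and orthogonality. Its image is the interval below $k\top k^\dag=\bigvee_{i,j\leq n}e_ie_j^\dag$, since any $s$ in this interval satisfies $s=kk^\dag skk^\dag$, as in Lemma \ref{lem:basic}(a). This interval is $\Sub(U_n)$ for a subspace $U_n$ of dimension $n^2$. By Lemma \ref{lem:F} and (G4), the resulting isomorphism is induced by a semilinear bijection $\theta:U_n\to\Hom(V_N,V_N)$, which preserves and reflects orthogonality. In particular, the scalars of $U$ are commutative. For $i\leq n$, the line $\theta\ell_i$ is spanned by a rank-one orthogonal projection $E_i$, and $\sum_iE_i=1$.

Let $\omega^{(n)}\neq0$ be the orthogonal projection of $\omega$ onto $U_n$. The relation $k(\neg\id_N)k^\dag$ has trace $\Tr(\neg\id_N)=0$, so it is orthogonal to $\id_X$. Its subspace lies in $U_n$, and is therefore orthogonal to $\omega^{(n)}$. Hence $\theta\omega^{(n)}\in F(\id_N)=K1$, say $\theta\omega^{(n)}=c1$ with $c\neq0$. It follows that $\theta\omega_i=cE_i$ and $\omega^{(n)}=\omega_1+\dots+\omega_n$. Since $E_i-E_j$ is orthogonal to $1$, we obtain
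\[ 0=\ip{\omega^{(n)}}{\omega_i-\omega_j}=\ip{\omega_i}{\omega_i}-\ip{\omega_j}{\omega_j}.\]

As $n$ was arbitrary, rescaling the form makes $(\omega_i)_i$ an infinite orthonormal sequence. By (G5), $U$ is a Hilbert space. But then $n=\|\omega^{(n)}\|^2\leq\|\omega\|^2$ for all $n\geq 2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
We saw that $\R$ is equivalent to $\Matr(\R_s)$. Either this is $\Rel$, or $\R_s$ is equivalent to $\FdOS(K,T)$ by Lemmas \ref{lem:functor} and \ref{lem:finite}. In both cases, the homsets are products of subspace lattices, and hence modular.
\end{proof}

\section{Axioms for quantum relations}\label{sec:axioms}

\subsection{Power objects and eigenvectors}

Since $\Rel$ has power objects, the next theorem decides the existence of power objects for every Piron quantaloid.

\begin{theorem}\label{thm:spectral}
For $\R=\qRel(K,T)$, the following are equivalent:
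\begin{itemize}
\item[(a)] $\R$ has power objects;
\item[(b)] $\Maps(\R)$ is symmetric monoidal closed;
\item[(c)] all equivalence relations in $\R$ split;
\item[(d)] every unitary operator on a $T$-space has an eigenvector.
\end{itemize}
\end{theorem}
\begin{proof}
The spaces $K^n$ with diagonal forms with entries in $T$ make up a generating set. So Theorem \ref{thm:equiv} shows that (a) and (b) are equivalent and follow from (c).

Assume (a), and let $u$ be a unitary operator on $V$. Regard the commutative algebra $B=K[u]$ as a relation $V\to V$, and let $f=\Lambda(B)$. The morphism $Ku$ is a map and $B(Ku)=B$, so $f(Ku)=f$ by the uniqueness of $\Lambda(B)$. Also $f^\dag f\leq Bf^\dag f={\ni}ff^\dag f=B$. Choose a nonzero operator $A$ in some entry of $f$. Then $Au$ lies in the same entry. Since $ff^\dag\leq\id$, both $AA^\dag$ and $AuA^\dag$ are scalars, say $AA^\dag=c1$ with $c\neq0$. Then $p=c^{-1}A^\dag A$ is a nonzero idempotent in $B$, and
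\[ up=pup=c^{-2}A^\dag(AuA^\dag)A\in Kp.\]
This proves (d).

Assume (d). The unitary $(\lambda,\mu)\mapsto(-\mu,\lambda)$ on the standard space $K^2$ has an eigenvalue $\iota$. It satisfies $\iota^2=-1$ and $\iota\bar\iota=1$, so $\bar\iota=-\iota$. Let $A$ be a self-adjoint operator on a $T$-space. Since $\ip{(A\pm\iota)v}{(A\pm\iota)v}=\ip{Av}{Av}+\ip vv$, the operators $A\pm\iota$ are invertible. The operator $(A-\iota)(A+\iota)^{-1}=1-2\iota(A+\iota)^{-1}$ is unitary, and its eigenvectors are eigenvectors of $A$. Passing to orthogonal complements shows that $A$ is diagonalizable. Its spectral projections are self-adjoint, and are polynomials in $A$.

Let $e$ be an equivalence relation on $(V_\alpha)_\alpha$. Its entries contain the identity operators and are closed under products and adjoints. Consider the nonzero self-adjoint idempotents in the diagonal entries $e_\alpha^\alpha$. By induction on the rank, each $1_{V_\alpha}$ is a sum of minimal ones. For two such idempotents, write $p'ep$ for the space of operators $p'Ap$ with $A$ in the appropriate entry of $e$. If $p$ is minimal, then every self-adjoint element of $pep$ is a multiple of $p$, by diagonalization on the range of $p$. Every element has the form $A_1+\iota A_2$ with $A_1,A_2\in pep$ self-adjoint, so $pep=Kp$.

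By Zorn's lemma, choose a maximal family of minimal idempotents $p_\gamma\in e_{\alpha(\gamma)}^{\alpha(\gamma)}$ with $p_\gamma ep_\delta=0$ for $\gamma\neq\delta$. Let $Y_\gamma$ be the range of $p_\gamma$, and define $q:(V_\alpha)_\alpha\to(Y_\gamma)_\gamma$ by $q_\alpha^\gamma=p_\gamma e_\alpha^{\alpha(\gamma)}$. Then $qq^\dag=\id$, $qe=q$ and $q^\dag q\leq e$. For each minimal $p$, maximality gives a nonzero $A\in p_\gamma ep$ for some $\gamma$. Then $A^\dag A$ is a nonzero multiple of $p$ that lies in an entry of $q^\dag q$. Hence $\id\leq q^\dag q$, so $e\leq q^\dag qe=q^\dag q$. This proves (c).
\end{proof}

\begin{example}\label{ex:real}
Condition (d) holds for $K=K_0(\sqrt{-1})$ with $K_0$ any real closed field and $T$ its set of positive elements. For $K=\mathbb C$, we recover the closure theorem of \cite{Kor20} and the power objects of \cite{KLM}. Condition (d) fails for a quarter turn of $\mathbb R^2$. So $\qRel_{\mathbb R}$ has no power objects, although it satisfies every hypothesis of Theorem \ref{thm:JL}(c) except closure.
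\end{example}

\subsection{Angles}

To single out $\mathbb R$ among the ordered fields, we need a completeness axiom. We use the fact that two states do not become easier to distinguish when part of the system is discarded.

\begin{definition}
An \emph{angle} in a Piron quantaloid is a triple $(X,x,y)$, where $x$ and $y$ are non-orthogonal atoms of $L(X)$ with $x\vee y=\top$. We write $(X,x,y)\preccurlyeq(X',x',y')$ if there are an object $Z$ and a dagger kernel $k:X\to X'\otimes Z$ such that $kx\leq x'\otimes\top$ and $ky\leq y'\otimes\top$.
\end{definition}

Let $(0,1]$ denote the set $\{t\in T:t\leq1\}$.

\begin{lemma}\label{lem:angles}
In $\qRel(K,T)$, the relation $\preccurlyeq$ is a preorder whose associated poset is $(0,1]$.
\end{lemma}
\begin{proof}
For non-orthogonal vectors in a $T$-space, put
\[ t(v,w)=\frac{\ip vw\ip wv}{\ip vv\ip ww}\in T.\]
If $w'$ is the component of $w$ orthogonal to $v$, then $1-t(v,w)=\ip{w'}{w'}/\ip ww$. So $t(v,w)\in(0,1]$, and it equals $1$ exactly when $v$ and $w$ span the same line. The object of an angle is a single $T$-space, spanned by vectors $v\in x$ and $w\in y$, and we assign to the angle the value $t=t(v,w)$. After rescaling $w$ and the form, the Gram matrix of $v$ and $w$ is $\left(\begin{smallmatrix}1&1\\1&1/t\end{smallmatrix}\right)$. So $t$ determines the angle up to a similitude. Every $t\in(0,1]$ occurs, because this matrix is congruent to the diagonal matrix with entries $1$ and $(1-t)/t$.

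Suppose that $k$ witnesses $(X,x,y)\preccurlyeq(X',x',y')$, and let $t$ and $t'$ be the two values. The atoms $kx$ and $ky$ are not orthogonal, so they lie in one summand of $X'\otimes Z$, and $k$ has only one nonzero entry. A nonzero operator $A$ in that entry is a similitude, with $Av=v'\otimes z$ and $Aw=w'\otimes z'$ for some $z,z'$. Hence $t=t'\,t(z,z')\leq t'$.

Conversely, if $t\leq t'$, choose $z,z'$ in a $T$-space $Z$ with $t(z,z')=t/t'$. Then $t(v'\otimes z,w'\otimes z')=t$. So there is a similitude $X\to X'\otimes Z$ that takes $x$ and $y$ to the lines spanned by these two vectors. It spans the required dagger kernel.
\end{proof}

The following is a form of DeMarr's theorem \cite{DeM}. We include a proof, since we assume suprema only within an interval.

\begin{lemma}\label{lem:demarr}
If every increasing sequence in $(0,1]$ has a least upper bound in $(0,1]$, then $(K,T)$ is isomorphic to $(\mathbb R,\mathbb R_{>0})$ or to $(\mathbb C,\mathbb R_{>0})$.
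\end{lemma}
\begin{proof}
Translations, and multiplications by elements of $T$, are order automorphisms of $K_0$. We first show that the supremum $s$ in $(0,1]$ of an increasing sequence $(a_n)$ is also its supremum in $K_0$. Let $b\in K_0$ be an upper bound, put $c=1+b\in T$, and let $s'$ be the supremum of $(a_n/c)$ in $(0,1]$. Then $s'\leq1/c$ and $s'\leq b/c$. So $cs'$ is an upper bound of $(a_n)$ in $(0,1]$, and $s\leq cs'\leq b$.

Next, let $0<a<1$. Define $b_0=(1-a)/2$ and $b_{n+1}=(1-a+b_n^2)/2$. By induction, this is an increasing sequence in $(0,1]$. Let $b$ be its supremum. As $b_nb_m\leq b_{\max(n,m)}^2$, we have $\sup_nb_n^2=\sup_m\sup_nb_nb_m=b^2$. Hence $2b=1-a+b^2$, that is, $a=(1-b)^2$ with $1-b\in T$. For arbitrary $a\in T$, we have $0<a/(1+a)^2<1$, so $a$ also has a square root in $T$.

For $c\in K_0^\times$, we now have $c^2=d^2$ with $d\in T$, so $c=\pm d$. Thus $K_0$ is a totally ordered field in which bounded increasing sequences have suprema, so $K_0\cong\mathbb R$. Finally, $[K:K_0]\leq2$.
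\end{proof}

\subsection{The axiomatization}

A dagger compact category satisfying condition (1) below is a binary orthomodular quantaloid, with joins given by the sums that the biproducts define \cite[Section 4]{JL}. So the order on the homsets is not additional structure.

\begin{theorem}\label{thm:axioms}
A dagger compact category $\R$ is equivalent to $\qRel$, as a dagger symmetric monoidal category, if and only if:
\begin{itemize}
\item[(1)] $\R$ has small dagger biproducts, dagger kernels and exactly two scalars, and every object has exactly one $\bot$-monic effect;
\item[(2)] the lattice of dagger kernels into each object is atomic and has the covering law;
\item[(3)] an endomorphism that fixes every state is an identity;
\item[(4)] every increasing sequence of angles has a least upper bound;
\item[(5)] $\R$ has power objects;
\item[(6)] some dagger kernel is not a map.
\end{itemize}
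Up to equivalence, the categories satisfying (1)--(4) are exactly $\Rel$, $\qRel_{\mathbb R}$ and $\qRel$. Those satisfying (1)--(5) are exactly $\Rel$ and $\qRel$.
\end{theorem}
\begin{proof}
Conditions (1)--(3) say that $\R$ is a Piron quantaloid. By Theorem \ref{thm:class} and Proposition \ref{prop:models}, they hold exactly for $\Rel$ and the categories $\qRel(K,T)$. In $\Rel$, every angle is a singleton with its unique atom, so (4) holds. By Lemmas \ref{lem:angles} and \ref{lem:demarr}, $\qRel(K,T)$ satisfies (4) exactly when $(K,T)$ is $(\mathbb R,\mathbb R_{>0})$ or $(\mathbb C,\mathbb R_{>0})$. By Example \ref{ex:real}, condition (5) holds for $\qRel$ and fails for $\qRel_{\mathbb R}$, and it holds for $\Rel$. Finally, the dagger kernels of $\Rel$ are injective functions, whereas the dagger kernel in $\qRel$ spanned by an isometry $\mathbb C\to\mathbb C^2$ is not a map.
\end{proof}

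\section{Conclusions and future work}

In an orthomodular quantaloid, power objects and monoidal closure of the maps are the same property. In a Piron quantaloid other than $\Rel$, this property is equivalent to the spectral theorem over the underlying field, and together with the completeness of angles it characterizes $\qRel$.

Two questions remain. We do not know whether power objects force equivalence relations to split in every orthomodular quantaloid, as they do in Piron quantaloids. A positive answer would support the splitting of equivalence relations as an axiom for the quantum allegories suggested in \cite{JL}. We also do not know whether the covering law follows from the other conditions in Theorem \ref{thm:axioms}, or more generally whether the homsets of every orthomodular quantaloid are modular.

\end{document}
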